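\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\D}{\mathbb D}

\title[Commuting Toeplitz operators on $L_h^2$ via convexity]
{Commuting Toeplitz operators on the harmonic Bergman space:
a proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using the convexity of the norm along a polygonal path in a Hilbert space, we
give a short proof of a theorem of Tian, Wang and Zhao: if $f$ and $g$ are
nonconstant functions in the Bergman space, then $T_f$ and $T_{\overline g}$ do
not commute on the harmonic Bergman space. Neither symbol is assumed bounded.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Write $dA$ for area measure on the unit disk $\D$, scaled to have total mass
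$1$, and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\D,dA)$. The
analytic functions in $L^2(\D,dA)$ form the Bergman space $L_a^2$, and the
harmonic ones form the harmonic Bergman space $L_h^2$. The monomials
$1,z,\overline z,z^2,\overline z^2,\dots$ are an orthogonal basis of $L_h^2$,
and $\|z^m\|^2=1/(m+1)$. Hence the orthogonal projection $Q$ onto $L_h^2$ is
\begin{equation}\label{eq:Q}
(Qu)(z)=\sum_{m=0}^\infty (m+1)z^m\int_\D u\,\overline w^{m}\,dA(w)
+\sum_{m=1}^\infty (m+1)\overline z^{m}\int_\D u\,w^m\,dA(w).
\end{equation}
For $u\in L^1(\D,dA)$ these series still converge locally uniformly, and they
give the usual extension of $Q$ by its integral kernel.

A symbol $\varphi\in L^2(\D,dA)$ determines the Toeplitz operator
$T_\varphi h=Q(\varphi h)$, $h\in L_h^2$. If $h$ is a harmonic polynomial, then
$T_\varphi h$ lies in $L_h^2$, so a second Toeplitz operator can be applied to
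it. Two Toeplitz operators are said to commute on $L_h^2$ when their products
in the two orders agree on the harmonic polynomials.

On the Bergman space, the commuting pairs with bounded harmonic symbols were
determined by Axler and \v Cu\v ckovi\'c \cite{AC}. Choe and Lee \cite{CL} took
up the problem on $L_h^2$. They settled it when both symbols are analytic and
when one is a harmonic polynomial, and they reduced the case of general
harmonic symbols to the following question.

\begin{ques}[Choe--Lee]\label{Q}
Can $T_f$ and $T_{\overline g}$ commute on $L_h^2$ for two nonconstant
functions $f,g\in L_a^2$?
\end{ques}

In \cite{CL1} they ruled this out for bounded symbols under a noncyclicity
hypothesis. Ding \cite{D} claimed the same when one symbol is bounded, but
according to \cite{TWZ} his argument seems to be incomplete. The question was
answered in full by Tian, Wang and Zhao \cite{TWZ}. Afterwards Cui, Huang, Lu
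and Zu \cite{CHLZ} classified the finite-rank commutators with bounded harmonic
symbols, and Cui and Huang \cite{CH} treated finite sums of products. The method
of \cite{CHLZ}, based on kernel identities and Luecking's finite-rank theorem,
gives an independent answer to Question~\ref{Q} for bounded $f$ and $g$.

The purpose of this note is to give a short, self-contained proof of the full
result.

\begin{thm}[Tian--Wang--Zhao]\label{thm:main}
For $f,g\in L_a^2$, the operators $T_f$ and $T_{\overline g}$ commute on
$L_h^2$ exactly when at least one of $f$ and $g$ is constant.
\end{thm}

We keep the starting point of \cite{TWZ}, namely the linear system
\eqref{eq:system} below for the products of Taylor coefficients. The
factorization of its matrix, and the use of $1/(n+k+s+1)$ as a Gram matrix, are
also due to those authors. Here the system is obtained from one inner product,
by the standard device of writing a commutator in terms of Hankel operators.
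This also shows that the roles of $f$ and $g$ are symmetric.

The main difficulty is to show that the system has only the zero solution, and
this is where our proof differs. In \cite{TWZ} the equations are weighted,
summed and symmetrized into an infinite quadratic form. Its truncations are
bounded below by means of the Fourier integral for $e^{-|t|}$, and a passage to
the limit and the identity theorem finish the argument. We replace all these
steps by one observation. The equations describe a polygonal path in a Hilbert
space whose velocity, at each vertex, changes by a vector orthogonal to the
position. The norm along such a path is convex. Since it starts at $0$ and grows
sublinearly, it vanishes.

\section{Preliminaries}\label{S2}

Two lemmas are needed. The first computes the matrix found in \cite{TWZ}, whose
notation we retain: for a fixed integer $s\geqslant0$, put
\[
q_k=k(k+1)(k+s)(k+s+1),\qquad v_k=\frac1{(k+1)(k+s+1)},\qquad k\geqslant 0.
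\]

\begin{lem}\label{lem:gram}
For integers $n,k,j\geqslant0$,
\[
\big\langle (I-Q)(z^n\overline z^k),\,z^{n+s}\overline z^{j}\big\rangle=
\begin{cases}
\dfrac{\min\{q_n,q_k\}\,v_nv_k}{n+k+s+1},& j=k+s,\\[8pt]
0,& j\neq k+s.
\end{cases}
\]
\end{lem}

\begin{proof}
Let $p=\min\{n,k\}$ and $d=|n-k|+1$. Then $z^n\overline z^k=|z|^{2p}h$, where
$h$ is $z^{d-1}$ or $\overline z^{d-1}$, and
$\langle |z|^{2l}h,h\rangle=1/(l+d)$ for $l\geqslant0$. The function
$|z|^{2p}h$ is orthogonal to every harmonic monomial other than $h$, so
\[
(I-Q)(z^n\overline z^k)=\Big(|z|^{2p}-\frac d{p+d}\Big)h.
\]
Integration in the angle shows that this is orthogonal to
$z^{n+s}\overline z^j$ for $j\ne k+s$. Its inner product with
$z^{n+s}\overline z^{k+s}=|z|^{2(p+s)}h$ is
\[
\frac1{2p+s+d}-\frac d{(p+d)(p+s+d)}
=\frac{p(p+s)}{(p+d)(p+s+d)(2p+s+d)}.
\]
Finally, $p(p+s)=q_pv_p$, $(p+d)(p+s+d)=1/v_{\max\{n,k\}}$ and
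$2p+s+d=n+k+s+1$.
\end{proof}

The second lemma is the convexity argument. It combines two classical ideas,
neither of which needs to be quoted: $\min\{t,q\}$ is the Green function of
$-d^2/dt^2$ on the half-line, and $\|U\|$ is convex when
$\operatorname{Re}\langle U'',U\rangle\geqslant0$, a one-dimensional form of
Kato's inequality \cite{K}.

\begin{lem}\label{lem:convex}
Let $0=q_0<q_1<q_2<\cdots$ be any sequence tending to infinity, and let
$y_1,y_2,\dots$ be vectors in a Hilbert space with $\sum_k\|y_k\|<\infty$. If
\[
\sum_{k=1}^\infty\min\{q_n,q_k\}\,\langle y_k,y_n\rangle=0
\qquad\text{for all } n\geqslant1,
\]
then $y_n=0$ for all $n\geqslant1$.
\end{lem}

\begin{proof}
For $t\geqslant0$ set
\[
U(t)=\sum_{k=1}^\infty\min\{t,q_k\}\,y_k,\qquad \rho(t)=\|U(t)\|.
\]
On $[q_{n-1},q_n]$ we have $U(t)=\sum_{k<n}q_ky_k+t\sum_{k\geqslant n}y_k$, so
$\rho$ is convex on this interval. At $q_n$ the derivative $U'$ jumps by
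$-y_n$, and the hypothesis says that $\langle U(q_n),y_n\rangle=0$. Thus, if
$U(q_n)\neq0$, then $\rho'=\operatorname{Re}\langle U,U'\rangle/\|U\|$ has no
jump at $q_n$. If $U(q_n)=0$, then $\rho$ has a minimum at $q_n$, so
$\rho'(q_n-)\leqslant0\leqslant\rho'(q_n+)$. Hence $\rho$ is convex on all of
$[0,\infty)$.

Since $\rho(0)=0$, the quotient $\rho(t)/t$ is nondecreasing. But by dominated
convergence,
\[
0\leqslant\frac{\rho(t)}t\leqslant\sum_{k=1}^\infty\min\{1,q_k/t\}\,\|y_k\|
\longrightarrow0\qquad(t\to\infty).
\]
So $U$ is identically zero, and so are the jumps $-y_n$ of its derivative.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{S3}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A constant symbol gives a scalar operator, which proves sufficiency.
Conversely, let $f=\sum_{j\geqslant0}a_jz^j$ and $g=\sum_{k\geqslant0}b_kz^k$
belong to $L_a^2$, and assume that $T_f$ and $T_{\overline g}$ commute. As
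$T_fz^n=fz^n$,
\[
0=(T_{\overline g}T_f-T_fT_{\overline g})z^n
=Q\big[f\cdot(I-Q)(\overline gz^n)\big].
\]
The function in brackets is integrable, being a product of two $L^2$ functions.
Taking the coefficient of $z^m$ in \eqref{eq:Q}, we get
\begin{equation}\label{eq:orth}
\big\langle (I-Q)(\overline gz^n),\,\overline fz^m\big\rangle=0,
\qquad m,n\geqslant1.
\end{equation}
From now on only \eqref{eq:orth} is used. It is symmetric in $f$ and $g$,
because $I-Q$ is self-adjoint on $L^2(\D,dA)$.

Fix $s\geqslant0$ and take $m=n+s$. The expansions
$\overline gz^n=\sum_k\overline b_kz^n\overline z^k$ and
$\overline fz^m=\sum_j\overline a_jz^m\overline z^j$ converge in $L^2(\D,dA)$.
By Lemma~\ref{lem:gram}, and since $q_0=0$, equation \eqref{eq:orth} becomes
\begin{equation}\label{eq:system}
\sum_{k=1}^\infty\frac{\min\{q_n,q_k\}\,v_nv_k}{n+k+s+1}\,c_k=0
\quad(n\geqslant1),\qquad\text{where } c_k=a_{k+s}\overline b_k.
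\end{equation}
Consider the vectors $y_k=v_kc_k\,z^{k+s}\overline z^k$ in $L^2(\D,dA)$. They
satisfy
\[
\langle y_k,y_n\rangle=\frac{v_nv_k\,c_k\overline c_n}{n+k+s+1},
\qquad
\sum_{k=1}^\infty\|y_k\|
\leqslant\sum_{k=1}^\infty\frac{|a_{k+s}|}{\sqrt{k+s+1}}\,
\frac{|b_k|}{\sqrt{k+1}}\leqslant\|f\|\,\|g\|.
\]
Thus \eqref{eq:system}, multiplied by $\overline c_n$, is the hypothesis of
Lemma~\ref{lem:convex}, and every $y_k$ is zero.

As $s\geqslant0$ was arbitrary, $a_j\overline b_k=0$ whenever
$j\geqslant k\geqslant1$. By the symmetry of \eqref{eq:orth}, this holds for
all $j,k\geqslant1$. Therefore $f$ or $g$ is constant.
\end{proof}

\begin{remark}
For bounded $f$ and $g$ there is another short argument, which tests the
commutator on a single pair of vectors. Let $\Delta=\partial\overline\partial$,
and let $\Gamma$ be the Green function for $\Delta^2$ on $\D$, with respect to
$dA$, with vanishing boundary values and normal derivative. It is classical that
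$\Gamma>0$ on $\D\times\D$ (Boggio \cite{B}; see also \cite[Chapter~3]{HKZ}).
We recall the equally classical relation between $\Gamma$ and $Q$. If $u$ is
smooth on $\overline\D$ and $\Phi=\int_\D\Gamma(\cdot,w)\Delta u(w)\,dA(w)$,
then $u-\Delta\Phi$ is harmonic, and $\Delta\Phi\perp L_h^2$ by Green's formula.
So $(I-Q)u=\Delta\Phi$. Take $u(z)=|g(rz)|^2$ with $0<r<1$, pair with
$|f(rz)|^2$, and apply Green's formula again. As $r\to1$, Fatou's lemma yields
\begin{align*}
\big\langle(T_{\overline g}T_f-T_fT_{\overline g})g,\,f\big\rangle
&=\big\langle(I-Q)|g|^2,\,|f|^2\big\rangle\\
&\geqslant\int_\D\int_\D\Gamma(z,w)\,|f'(z)|^2|g'(w)|^2\,dA(z)\,dA(w),
\end{align*}
which is positive unless $f$ or $g$ is constant. This argument does not cover
all of $L_a^2$, where $|f|^2$ and $|g|^2$ need not be square integrable.
\end{remark}

\end{document}
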